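\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\gr}{{\rm Gr}(E)}
\newcommand{\str}{\mathcal{O}}
\newcommand{\proj}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title[Seshadri constants and monodromy]{Seshadri constants and monodromy of
Grassmann bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C20, 14H60, 14M15}

\keywords{Seshadri constant, Grassmann bundle, semistable bundle, monodromy
group, Hilbert function.}


\begin{abstract}
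Let $E$ be any vector bundle on a smooth complex projective curve, and let
$\gr$ be any of its Grassmann bundles. We determine the Seshadri constant of
every ample line bundle at every point of $\gr$, up to a factor depending only
on the rank of $E$. The answer involves the Hilbert function of the orbit of
the point under the monodromy group of one Harder--Narasimhan factor of $E$.
Near the boundary of the nef cone we find the exact leading term, which is
given by the dimension and the degree of this orbit. In particular, for a
semistable bundle with transitive monodromy, the Seshadri constants are
asymptotically maximal at all points.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Let $L$ be an ample line bundle on a smooth complex projective variety of
dimension $N$. Following Demailly \cite{De}, the positivity of $L$ at a point
$x$ is measured by the {\it Seshadri constant}
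$$\varepsilon(L,x)\,:=\,\inf_{C\ni x}\frac{L\cdot C}{\mult_xC}\, ,$$
where $C$ runs over the integral curves through $x$. Its infimum and supremum
over all $x$ are denoted by $\varepsilon(L)$ and $\varepsilon(L,1)$. Every
irreducible subvariety $V$ of positive dimension through $x$ gives a bound
\begin{equation}\label{vol}
\varepsilon(L,x)\,\le\,(L^{\dim V}\cdot V)^{1/\dim V}
\end{equation}
(see \cite[Proposition 5.1.9]{La}). The Seshadri constant is called
{\it maximal} if it equals $\sqrt[N]{L^N}$.

Most of the known lower bounds concern very general points. This is true of
the theorems of Ein, K\"uchle and Lazarsfeld \cite{EL,EKL}. It is also true of
the recent theorem that multi-point Seshadri constants are maximal when the
number of points is large \cite{OA,It}, and of the irrational Seshadri
constants in \cite{LU}. Miranda's examples \cite[Example 5.2.1]{La} show that
special points can behave quite differently.

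Grassmann bundles over curves form a natural class of varieties of arbitrary
dimension on which one may hope to understand all points. Let $E$ be a vector
bundle of rank $n$ on a smooth complex projective curve $X$, and let $\gr$
parametrize the $r$-dimensional quotients of its fibers. Biswas, Hanumanthu,
Nagaraj and Newstead \cite{BHNN} computed Seshadri constants on $\gr$ when $E$
is unstable, $r$ is the rank of a Harder--Narasimhan quotient, and further
numerical conditions hold. Analogous results were then found for fiber products
of projective bundles, Quot schemes and flag bundles \cite{KM,GHS,HP}. The
values obtained in \cite{BHNN} are computed by a line or by a section, so they
are piecewise linear in $L$. The semistable case is of a different nature, as
is already visible for elliptic ruled surfaces \cite{FG}. The
Harder--Narasimhan filtration is then trivial, yet bundles of the same rank and
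degree can have Seshadri constants of different orders of magnitude.

Here we treat all $X$, $E$ and $r$, and we show that the missing invariant is
monodromy. The nef cone of $\gr$ is spanned by the class $F$ of a fiber and a
class $M$ of degree one on the lines in the fibers. Write $L\equiv aF+bM$. The
Harder--Narasimhan filtration singles out a semistable subquotient $Q$ of $E$,
of rank $q$, and a Grassmann bundle $\Sigma$ of $Q$ inside $\gr$. If $E$ is
semistable, then $Q=E$ and $\Sigma=\gr$. Outside $\Sigma$, the Seshadri
constant lies between $b/n^2$ and $b$ (Proposition \ref{reduction}).

The monodromy group $H\subset{\rm PGL}_q$ of $Q$ acts on the fibers of
$\Sigma$. For polystable $Q$, it is the Zariski closure of the image of the
Narasimhan--Seshadri representation. Given $x\in\Sigma$, let $h_x$, $d$ and
$\delta$ be the Hilbert function, the dimension and the degree of the orbit
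closure $\overline{Hx}$ in the Pl\"ucker embedding. Our first main result
(Theorem \ref{main1}) says that
$$\tau\,\le\,\varepsilon(L,x)\,\le\,C_n\tau\, ,\qquad\text{where}\quad
\tau\,=\,\max_{k=q,2q,3q,\ldots}\min\{b/k,\ a\,h_x(k)\}\, .$$
The constant $C_n$ depends only on $n$; in particular, it is independent of
the genus. Our second main result (Theorem \ref{main2}) says that
$$\varepsilon(L,x)\,\sim\,\bigl((d+1)\,\delta\,a\,b^{d}\bigr)^{1/(d+1)}
\qquad\text{as }\ a/b\longrightarrow 0\, ,$$
with an explicit error term. Thus the Seshadri constants at $x$ recover the
dimension and the degree of its orbit. When $E$ is semistable and $H$ is
transitive on the fibers, the right-hand side is $\sqrt[N]{L^N}$ for every $x$.
The asymptotic formula is eventually an equality for finite orbits, but not in
general (Example \ref{notexact}).

Several earlier ideas enter the proofs. The effect of monodromy on the
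positivity of $M$ goes back to Mumford's ruled surface and its generalizations
\cite{Su,BPS}. The lower bound in Theorem \ref{main1} comes from the minimal
slope of a single Hecke modification. For the relation between minimal slopes
and the Seshadri constants of $E$ itself, see \cite{Ha}. The upper bound uses
an inequality of Chardin and Philippon \cite{CP}. Theorem \ref{main2} uses the
method of differentiating sections, which comes from zero estimates \cite{Ph}
and was brought to this subject in \cite{EKL,ELN,Na}. It succeeds here at special
points, and with the sharp constant, because a twist by $2g$ fibers suffices to
take vertical derivatives of arbitrarily high order, where $g$ is the genus.

Section \ref{se2} introduces $\Sigma$ and $H$ and studies the subvarieties of
$\Sigma$. The two theorems are proved in Section \ref{se3}, where we also
deduce the behavior of $\varepsilon(L)$ and $\varepsilon(L,1)$. Section
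\ref{se4} contains a comparison with \cite{BHNN} and examples in ranks two and
four.

\section{Semistable factors and monodromy}\label{se2}

\subsection{Reduction to a semistable factor}

Let $X$ be a connected smooth complex projective curve of genus $g$, and let
$E$ be a vector bundle on $X$ of rank $n\ge2$. Fix $1\le r<n$, let
$f:\gr\to X$ be the Grassmann bundle of $r$-dimensional quotients, and let
$\xi$ be the class of the Pl\"ucker line bundle $\str(1)$. A subvariety is
{\it horizontal} if it dominates $X$. Curves are always integral. We use freely
that semistability is preserved by tensor products, exterior powers and finite
pullbacks \cite[Section 6.4]{La}. The least slope of a nonzero quotient bundle
of $U$ is denoted by $\mu_{\min}(U)$.

Let $0=E_0\subset E_1\subset\cdots\subset E_l=E$ be the Harder--Narasimhan
filtration; we allow $l=1$. Let $m$ be the index with
$\rank(E/E_m)<r\le\rank(E/E_{m-1})$, and put
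$$Q:=E_m/E_{m-1},\qquad q:=\rank Q,\qquad s:=r-\rank(E/E_m),$$
$$\theta:=\deg(E/E_m)+s\,\mu(Q),\qquad M:=\xi-\theta F\, .$$
The nef cone of $\gr$ is spanned by $F$ and $M$ \cite[Proposition 4.1]{BP}.
Throughout, $L\equiv aF+bM$ is an ample class, with $a$ and $b$ positive
rational numbers.

A curve $C$ in a fiber satisfies $L\cdot C=b\deg C\ge b\mult_xC$, with equality
for a line. Hence $\varepsilon(L,x)\le b$, and only horizontal curves can give
a smaller value.

\begin{lemma}\label{curve}
Let $Z\subset\gr$ be a subvariety, $\mathcal L$ a line bundle on $Z$, and $U$ a
vector bundle on $X$. Let $\varphi:f^*U|_Z\to\mathcal L$ be a homomorphism which
is not identically zero on a horizontal curve $C\subset Z$. Then
$\mathcal L\cdot C\ge\mu_{\min}(U)\,F\cdot C$. If $\varphi$ vanishes at
$x\in C$, then
$$\mathcal L\cdot C\,\ge\,\mu_{\min}(U)\,F\cdot C+\mult_xC\, .$$
\end{lemma}

\begin{proof}
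On the normalization of $C$, the image of $\varphi$ is $\mathcal L(-D)$ for an
effective divisor $D$. It is a quotient of the pullback of $U$, so its degree
is at least $\mu_{\min}(U)\,F\cdot C$. If $\varphi$ vanishes at $x$, then $D$
contains the divisor defined by the maximal ideal of $x$, whose degree is
$\mult_xC$.
\end{proof}

Let $\Sigma\subset\gr$ be the locus of quotients whose kernel lies between the
fibers of $E_{m-1}$ and $E_m$. It is the Grassmann bundle of $s$-dimensional
quotients of $Q$. Define
$$S\,:=\,\ker\Bigl(\bigwedge\nolimits^rE\longrightarrow
\bigwedge\nolimits^sQ\otimes\det(E/E_m)\Bigr)\, .$$
Then $\Sigma$ is the zero locus of the natural map $f^*S\to\str(1)$.

The bundle $\bigwedge^rE$ is filtered by the semistable bundles
$\bigotimes_i\bigwedge^{r_i}(E_i/E_{i-1})$ with $\sum r_i=r$. One of them is
the above quotient, of slope $\theta$, and the others filter $S$. Consecutive
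slopes $\mu(E_i/E_{i-1})$ differ by at least $1/n^2$. So if $E$ is not
semistable, then
$$\gamma\,:=\,\mu_{\min}(S)-\theta\,\ge\,1/n^2\, .$$

\begin{proposition}\label{reduction}
\mbox{}
\begin{enumerate}
\item If $x\notin\Sigma$, then $\min\{b,\,a+\gamma b\}\le\varepsilon(L,x)\le b$.
\item If $x\in\Sigma$ and $C$ is a curve through $x$ not contained in $\Sigma$,
then $L\cdot C\ge b\mult_xC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are empty if $E$ is semistable. Otherwise, apply Lemma
\ref{curve} to $f^*S\to\str(1)$ and a horizontal curve $C\not\subset\Sigma$
through $x$. It gives $M\cdot C\ge\gamma\,F\cdot C$. Since
$F\cdot C\ge\mult_xC$, we get (1). If $x\in\Sigma$, the lemma gives
$M\cdot C\ge\mult_xC$, and (2) follows.
\end{proof}

\subsection{The monodromy group}

The semistable bundles of degree zero on $X$ form a neutral Tannakian category,
with fiber functor given by the fiber at a point \cite{Si,BPS}. Every
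representation of ${\rm PGL}_q$ gives a vector bundle associated to
$\proj(Q)$. This bundle is a direct summand of a sum of tensor powers of
${\rm End}(Q)$, so it belongs to the category. We thus obtain a homomorphism
from the Tannakian group to ${\rm PGL}_q$. Its image $H$ is the
{\it monodromy group} of $Q$; it is well defined up to conjugation, and need
not be connected or reductive.

By Tannaka duality \cite[Proposition 2.21 and Theorem 3.2]{DM}, the structure
group of $\proj(Q)$ reduces to a principal $H$-bundle $P$ with the following
properties. Here $R$ is any finite-dimensional $H$-module, and $R_P$ is the
associated vector bundle.
\begin{enumerate}
\item[(T1)] The bundle $R_P$ is semistable of degree zero, and
$H^0(X,R_P)=R^H$.
\item[(T2)] Every subsheaf of $R_P$ of degree zero is of the form $R'_P$ for a
submodule $R'\subset R$.
\end{enumerate}
Applying (T1) to the functions on the group of components of $H$, we see that
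$P$ is connected. If $Q$ is polystable, then $H$ is the Zariski closure of the
image of the representation $\pi_1(X)\to{\rm PU}(q)$ given by \cite{NS}. We use
this last fact only in the examples.

Let $Y\subset\proj^\nu$ be the Pl\"ucker embedding of the Grassmannian of
$s$-dimensional quotients of $\mathbb C^q$, so that $\Sigma=P\times^HY$. Given
$x\in\Sigma$, we choose a point of $P$ over $p:=f(x)$. This identifies the
fiber of $\Sigma$ over $p$ with $Y$, and the fiber of $R_P$ with $R$. The
invariants $h_x$, $d$ and $\delta$ of $\overline{Hx}\subset\proj^\nu$ do not
depend on the choice. As $Y$ is projectively normal, $h_x(k)$ is the
codimension in $H^0(Y,\str(k))$ of the space of sections vanishing on $Hx$.

If $q$ divides $k$, then $\str_Y(k)$ has a natural ${\rm PGL}_q$-linearization.
The associated line bundle $\mathcal M_k$ on $\Sigma$ is the $k$-th power of
the Pl\"ucker bundle of $Q$ twisted by $f^*(\det Q)^{-ks/q}$. Its class is
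$kM|_\Sigma$.

\subsection{Subvarieties on which $M$ has volume zero}

For a reduced $H$-invariant closed subset $W\subset Y$, put
$Z_W:=P\times^HW\subset\Sigma$. Then
$f_*(\mathcal M_k|_{Z_W})=H^0(W,\str(k))_P$.

\begin{lemma}\label{upper}
If $W$ is $H$-invariant of pure dimension $e$, then
$L^{e+1}\cdot Z_W=(e+1)\,a\,b^e\deg W$. Consequently, for $x\in W$,
$$\varepsilon(L,x)\,\le\,\bigl((e+1)\,a\,b^e\deg W\bigr)^{1/(e+1)}\, .$$
\end{lemma}

\begin{proof}
By (T1), for large $k$ divisible by $q$ we have
$$\chi(Z_W,\mathcal M_k)\,=\,(1-g)\,h^0(W,\str(k))\,=\,O(k^e)\, .$$
Hence $M^{e+1}\cdot Z_W=0$. Also $M^e\cdot F\cdot Z_W=\deg W$, which gives the
formula. For the inequality, apply \eqref{vol} to a component of $Z_W$ through
$x$.
\end{proof}

The other horizontal subvarieties are separated from these by a gap.

\begin{lemma}\label{gap}
Let $V\subset\Sigma$ be an irreducible horizontal subvariety. If the set
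$V\cap Y$ is not $H$-invariant, then $M^{\dim V}\cdot V\ge1/q$.
\end{lemma}

\begin{proof}
Put $e=\dim V-1$. The number $M^{e+1}\cdot V$ is nonnegative, and it lies in
$\frac1q\mathbb Z$ because $q\theta\in\mathbb Z$ and $F^2=0$. Assuming that it
is zero, we show that $V\cap Y$ is invariant, using the Chow form. We may
suppose that $Y$ is not a point.

Let $R=H^0(Y,\str(q))$. Let $\mathcal P$ be the fiber product over $X$ of $e+1$
copies of the bundle of lines in $R_P$, with hyperplane classes
$\eta_0,\ldots,\eta_e$. Consider
$$I\,=\,\{(v,[\sigma_0],\ldots,[\sigma_e])\,:\,
\sigma_0(v)=\cdots=\sigma_e(v)=0\}\,\subset\,V\times_X\mathcal P\, .$$
This variety is irreducible, and its class is $\prod_i(qM+\eta_i)$. Its
pushforward to $\mathcal P$ is an effective divisor $D$ of class
$$c\,(\eta_0+\cdots+\eta_e)+\bigl((qM)^{e+1}\cdot V\bigr)F
\,=\,c\,(\eta_0+\cdots+\eta_e)\, ,$$
where $c=(qM)^e\cdot F\cdot V>0$. So the equation of $D$ defines a rank one
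subsheaf of degree zero in $({\rm Sym}^cR_P^*)^{\otimes(e+1)}$. By (T2), the
fiber $D_p$ is $H$-invariant.

The support of $D_p$ consists of the tuples with a common zero on $V\cap Y$.
Since $\str_Y(q)$ is very ample and $\dim(V\cap Y)=e$, a point $y\in Y$ lies in
$V$ if and only if every tuple vanishing at $y$ belongs to $D_p$. Therefore
$V\cap Y$ is invariant.
\end{proof}

\section{Seshadri constants}\label{se3}

In the first two subsections we fix $x\in\Sigma$, and keep the notation $p$,
$h_x$, $d$ and $\delta$ of Section \ref{se2}.

\subsection{A uniform estimate}

Define
$$\tau(L,x)\,:=\,\max_{k=q,2q,3q,\ldots}\min\{b/k,\ a\,h_x(k)\}\, .$$

\begin{theorem}\label{main1}
There is a constant $C_n$, depending only on $n$, such that
$$\tau(L,x)\,\le\,\varepsilon(L,x)\,\le\,C_n\,\tau(L,x)$$
for all $X$, all $E$ of rank $n$, all $r$, all ample $L$ on $\gr$, and all
$x\in\Sigma$.
\end{theorem}

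For the upper bound, we need an invariant subvariety which accounts for a given
value of the Hilbert function.

\begin{lemma}\label{hilbert}
There is a constant $0<\kappa\le1$, depending only on $n$, with the following
property. For every $k\ge1$, there is an $H$-invariant closed subset
$W\subset Y$ containing $x$, of some pure dimension $e$, such that
$h_x(k)\ge\kappa\,k^e\deg W$.
\end{lemma}

\begin{proof}
We first recall an inequality of Chardin and Philippon \cite{CP}. Suppose that
$W\subset\proj^\nu$ is a union of $e$-dimensional irreducible components of the
zero locus of a system of forms of degree $j$. Put $c=\nu-e$. Then the Hilbert
function of $W$ satisfies
\begin{equation}\label{cp}
h_W\bigl(c(j-1)+u\bigr)\,\ge\,\binom{u+e}{e}\deg W\qquad(u\ge0)\, .
\end{equation}
Here is a short proof; the case $c=0$ is clear. A general linear subspace
$\proj^c$ meets $W$ in $\deg W$ points. These are isolated zeros of the ideal
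$\mathfrak a$ generated by the restricted forms, and hence also of the
multiplier ideal $\mathcal J(\mathfrak a^c)$. By Nadel vanishing
\cite[Section 9.4]{La}, we have $H^1(\proj^c,\mathcal J(\mathfrak a^c)(i))=0$
for $i\ge c(j-1)$. So the points impose independent conditions in these
degrees. Now \eqref{cp} follows by applying $e$ times the inequality
$h_W(i)\ge h_W(i-1)+h_{W'}(i)$, where $W'$ is a general hyperplane section of
$W$.

Put $\lambda=\nu+2$. If $k<2\lambda^{\nu+1}$, we can take $W=Y$. Otherwise, put
$$k_i\,=\,\lambda^i\lfloor k/\lambda^{\nu+1}\rfloor\qquad(0\le i\le\nu+1)\, ,$$
so that $2\le k_i\le k$. Let $W_i\subset\proj^\nu$ be the common zero locus of
the forms of degree $k_i$ which vanish on $Hx$. These sets are $H$-invariant
and decrease with $i$. They lie in $Y$, since $Y$ is cut out by quadrics. There
are $\nu+2$ of them, so two consecutive sets $W_i$ and $W_{i+1}$ have the same
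dimension $e$ at $x$.

An $e$-dimensional component of $W_{i+1}$ through $x$ is then also a component
of $W_i$. Let $W$ be the union of its finitely many $H$-translates. Since
$Hx\subset W\subset W_{i+1}$, we have $h_x(k_{i+1})=h_W(k_{i+1})$. Moreover
$k_{i+1}-\nu k_i\ge k_0$. Hence \eqref{cp}, with $j=k_i$, gives
$$h_x(k)\,\ge\,h_W(k_{i+1})\,\ge\,\frac{k_0^e}{e!}\deg W\, .$$
This proves the lemma, because $k_0\ge k/(2\lambda^{\nu+1})$ and $\nu<2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We begin with the lower bound. Let $k$ be a positive multiple of $q$, and put
$R=H^0(Y,\str(k))$, so that $R_P=f_*\mathcal M_k$. Evaluation at $x$ defines a
Hecke modification
$$0\longrightarrow U\longrightarrow R_P\longrightarrow\mathbb C_p
\longrightarrow0\, ,$$
with $\deg U=-1$. We claim that
\begin{equation}\label{hecke}
\mu_{\min}(U)\,\ge\,-1/h_x(k)\, .
\end{equation}
Let $U/K$ be a quotient bundle of negative degree. Then $\deg K\ge0$, since
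degrees are integers. By (T1) we have $\deg K=0$, and by (T2) we have $K=R'_P$
for a submodule $R'\subset R$. The inclusion $K\subset U$ says that the
sections in $R'$ vanish at $x$. As $R'$ is invariant, they vanish on $Hx$. So
$U/K$ has degree $-1$ and rank at least $h_x(k)$, which proves \eqref{hecke}.

The map $f^*U\to\mathcal M_k$ vanishes at $x$, and it is surjective away from
the fiber over $p$. Let $C\subset\Sigma$ be a horizontal curve through $x$. By
Lemma \ref{curve} and \eqref{hecke},
$$kM\cdot C+\frac{F\cdot C}{h_x(k)}\,\ge\,\mult_xC\, .$$
Both terms on the left are nonnegative, so
$$L\cdot C\,\ge\,\min\{b/k,\ a\,h_x(k)\}\,\mult_xC\, .$$
Every other curve through $x$ satisfies $L\cdot C\ge b\mult_xC$, because it
lies in a fiber or is covered by Proposition \ref{reduction}(2). Hence
$\varepsilon(L,x)\ge\tau(L,x)$.

For the upper bound, let $k$ be the least positive multiple of $q$ with
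$a\,h_x(k)\ge b/k$. Then $\tau(L,x)\ge b/k$. If $k=q$, we get
$\varepsilon(L,x)\le b\le n\,\tau(L,x)$. Otherwise put $k'=k-q$, so that
$k'\ge k/2$ and $a\,h_x(k')<b/k'$. Lemma \ref{hilbert}, applied to $k'$, gives
an invariant $W\ni x$ of pure dimension $e$ with
$$a\deg W\,<\,\frac{b}{\kappa\,(k')^{e+1}}\, .$$
By Lemma \ref{upper},
$$\varepsilon(L,x)\,\le\,\Bigl(\frac{e+1}{\kappa}\Bigr)^{1/(e+1)}\frac{b}{k'}
\,\le\,\frac4\kappa\cdot\frac bk\,\le\,\frac4\kappa\,\tau(L,x)\, .$$
So we can take $C_n=\max\{n,4/\kappa\}$.
\end{proof}

\subsection{The leading term}

\begin{theorem}\label{main2}
Let $x\in\Sigma$, and put $t:=\bigl((d+1)\,\delta\,a\,b^d\bigr)^{1/(d+1)}$.
\begin{enumerate}
\item If $d=0$ and $a\le b/(q\delta^2)$, then $\varepsilon(L,x)=\delta a$.
\item If $d\ge1$, then
$$\min\Bigl\{\frac{b}{q\delta},\ \ t\Bigl(1-d\Bigl(\frac{qt}{b}\Bigr)^{1/d}
\Bigr)\Bigr\}\,\le\,\varepsilon(L,x)\,\le\,t\, .$$
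\end{enumerate}
In both cases, $\varepsilon(L,x)/t\to1$ as $a/b\to0$.
\end{theorem}

Put $Z:=Z_{\overline{Hx}}$. It contains $Z^\circ:=P\times^HHx$ as a smooth
dense open subset, and $x\in Z^\circ$. Since $P$ is connected, $Z$ is an
irreducible variety of dimension $d+1$. Fix a line bundle $A$ of degree $2g$ on
$X$. If $U$ is semistable of degree zero, then $H^1(X,U\otimes A(-y))=0$ for all
$y\in X$, so $U\otimes A$ is globally generated.

The point of the next lemma is that $A$ does not depend on $\ell$.

\begin{lemma}\label{diff}
Let $\mathcal L=(\mathcal M_k\otimes f^*J)|_Z$, where $J$ is a line bundle on
$X$. Let $\varphi\in H^0(Z,\mathcal L)$, and let $\ell\ge0$ be an integer.
There is a subspace
$\mathcal D_\ell\varphi\subset H^0(Z,\mathcal L\otimes f^*A)$ such that:
\begin{enumerate}
\item every element of $\mathcal D_\ell\varphi$ vanishes at $x$ to order at
least $\ord_x\varphi-\ell$;
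\item if all elements of $\mathcal D_\ell\varphi$ vanish on an irreducible
horizontal subvariety $V\subsetneq Z$ through $x$, then $\varphi$ vanishes to
order at least $\ell+1$ at the generic point of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=H^0(\overline{Hx},\str(k))$, so that $\varphi$ is a section of
$R_P\otimes J$. Let $\mathfrak h$ be the Lie algebra of $H$. Let $\mathcal U$
be the part of order at most $\ell$ of its universal enveloping algebra, with
the adjoint action of $H$. The action $\mathcal U\otimes R\to R$ is
$H$-equivariant, so it induces a map $\mathcal U_P\otimes R_P\to R_P$. Define
$$\mathcal D_\ell\varphi\,:=\,\{u\cdot\varphi\,:\,u\in
H^0(X,\mathcal U_P\otimes A)\}\, .$$
Trivialize $P$, $J$ and $A$ over a disc in $X$. On $Z^\circ$, each $u$ then acts
as a differential operator of order at most $\ell$ along the fibers, with
holomorphic coefficients. This gives (1).

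By (T1), the bundle $\mathcal U_P\otimes A$ is globally generated. Also,
$\mathfrak h$ spans the tangent space of $Hx$ at every point. Comparing
symbols, we see that at each point of $Z^\circ$ the operators $u$ span all
vertical differential operators of order at most $\ell$. So under the
hypothesis of (2), all vertical derivatives of $\varphi$ of order at most
$\ell$ vanish on $V\cap Z^\circ$.

At a general point of $V$, the map $f|_V$ is a submersion. We can therefore
choose local coordinates $z,w_1,\ldots,w_d$ on $Z$, with $z$ pulled back from
$X$, such that $V=\{w_1=\cdots=w_c=0\}$. The fields $\partial/\partial w_i$ are
vertical, and hence $\varphi\in(w_1,\ldots,w_c)^{\ell+1}$.
\end{proof}

We also need a standard form of B\'ezout's inequality (compare \cite{ELN}).

\begin{lemma}\label{bezout}
Let $\mathcal L$ be an ample line bundle on $Z$, and let
$0\ne\Lambda\subset H^0(Z,\mathcal L)$ be a subspace. Let $V$ be an irreducible
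component of the base locus of $\Lambda$, of codimension $c$, which meets
$Z^\circ$. If all elements of $\Lambda$ vanish to order at least $j$ at the
generic point of $V$, then
$$j^{\,c}\,(\mathcal L^{\dim V}\cdot V)\,\le\,\mathcal L^{d+1}\, .$$
\end{lemma}

\begin{proof}
We construct effective cycles $T_0=Z,T_1,\ldots,T_c$, with $T_i$ of codimension
$i$, all of whose components contain $V$. For $i<c$, no component of $T_i$ lies
in the base locus. Intersect $T_i$ with the divisor of a general element of
$\Lambda$, discard the components not containing $V$, and call the result
$T_{i+1}$. This step does not increase the $\mathcal L$-degree, and it
multiplies the multiplicity along $V$ by at least $j$ \cite[Section 12.4]{Fu}.
So $T_c$ is a multiple of $V$ with coefficient at least $j^c$, and its
$\mathcal L$-degree is at most $\mathcal L^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
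By homogeneity we may assume that $b=1$. Lemma \ref{upper} gives
$L^{d+1}\cdot Z=t^{d+1}$ and $\varepsilon(L,x)\le t$. As before, for the lower
bounds it is enough to consider a horizontal curve $C\subset\Sigma$ through $x$.

\smallskip
{\bf Case 1}: $C$ is not contained in $Z$.

The set $\overline{Hx}$ has pure dimension and degree $\delta$. It is therefore
cut out set-theoretically by forms of degree $\delta$, and so also by forms of
degree $q\delta$. Let $R\subset H^0(Y,\str(q\delta))$ be the submodule of
sections vanishing on it. The map $f^*R_P\to\mathcal M_{q\delta}$ vanishes
exactly on $Z$. By Lemma \ref{curve} and (T1),
$$L\cdot C\,\ge\,M\cdot C\,\ge\,\frac{\mult_xC}{q\delta}\, .$$

\smallskip
{\bf Case 2}: $C\subset Z$ and $d=0$.

Here $C=Z$ is an \'etale cover of $X$, and $L\cdot C/\mult_xC=\delta a$.
Together with Case 1, this proves (1).

\smallskip
{\bf Case 3}: $C\subset Z$ and $d\ge1$.

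Put $v=t^{d+1}$. We must show that
\begin{equation}\label{goal}
\frac{L\cdot C}{\mult_xC}\,\ge\,t-d\,(qv)^{1/d}\, .
\end{equation}
If $qt\ge1$, the right-hand side is not positive. So assume that $qt<1$; then
$qv<1$. Suppose that \eqref{goal} fails. Choose $t'<t$ and $\sigma>(qv)^{1/d}$
with
\begin{equation}\label{bad}
L\cdot C\,<\,(t'-d\sigma)\mult_xC\, .
\end{equation}
Since $qv<1$, we have
\begin{equation}\label{sigma}
\sigma^c\,>\,qv\qquad(1\le c\le d)\, .
\end{equation}

Let $k$ be large and divisible, put $\ell=\lfloor\sigma k\rfloor$, and let $J$
be a line bundle of degree $ka$ on $X$. For $0\le i\le d$, the line bundle
$$\mathcal L_i\,:=\,\bigl(\mathcal M_k\otimes f^*(J\otimes
A^{\otimes i})\bigr)|_Z\,\equiv\,(kL+2gi\,F)|_Z$$
is ample. Let $\Lambda_i$ be the space of its sections which vanish at $x$ to
order at least $t'k-i\ell$, and let $B_i$ be the base locus of $\Lambda_i$.

The point $x$ is smooth on $Z$, and $t'<t$. So $\Lambda_0\ne0$ by asymptotic
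Riemann--Roch. Since $A$ is globally generated, $B_{i+1}\subset B_i$. By
\eqref{bad}, for large $k$ we have
$\mathcal L_d\cdot C<(t'k-d\ell)\mult_xC$, so every element of $\Lambda_d$
vanishes on $C$. Thus
$$C\,\subset\,B_d\,\subset\,\cdots\,\subset\,B_0\,\subsetneq\,Z\, .$$
Let $e_i$ be the largest dimension of a component of $B_i$ containing $C$. Then
$1\le e_d\le\cdots\le e_0\le d$, so $e_i=e_{i+1}$ for some $i$. Hence $B_i$ and
$B_{i+1}$ have a common irreducible component $V\supset C$. It is horizontal,
it contains $x$, and its codimension $c$ in $Z$ satisfies $1\le c\le d$.

Let $\varphi\in\Lambda_i$. By Lemma \ref{diff}(1), we have
$\mathcal D_\ell\varphi\subset\Lambda_{i+1}$. By Lemma \ref{diff}(2), the
section $\varphi$ then vanishes to order at least $\ell+1>\sigma k$ along $V$.
So Lemma \ref{bezout} gives
\begin{equation}\label{small}
(\sigma k)^c\,(\mathcal L_i^{\,d+1-c}\cdot V)\,\le\,k^{d+1}v+O(k^d)\, ,
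\end{equation}
with an implied constant independent of $V$.

On the other hand, $V\cap Y$ contains $x$ and has dimension less than $d$, so
it is not $H$-invariant. The class $\mathcal L_i-kM$ is nef, so Lemma \ref{gap}
gives
$$\mathcal L_i^{\,d+1-c}\cdot V\,\ge\,k^{d+1-c}/q\, .$$
With \eqref{small}, this yields $\sigma^c\le qv+O(1/k)$, contradicting
\eqref{sigma} for large $k$. This proves \eqref{goal}, and (2) follows from
Cases 1 and 3.
\end{proof}

\subsection{The constants $\varepsilon(L)$ and $\varepsilon(L,1)$}

Every orbit closure in $Y$ is a linear projection of the closure of the image
of $H$ in $\proj({\rm End}\,\mathbb C^{\nu+1})$. So the degrees of the orbit
closures are bounded, and only finitely many pairs $(d,\delta)$ occur. Let
$(d_-,\delta_-)$ and $(d_+,\delta_+)$ be the least and the greatest of them in
the lexicographic order.

\begin{corollary}\label{global}
As $a/b\to0$, the following hold.
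\begin{enumerate}
\item For every $E$,
$$\varepsilon(L)\,\sim\,\bigl((d_-+1)\,\delta_-\,a\,b^{d_-}\bigr)^{1/(d_-+1)}.$$
\item If $E$ is semistable, then
$$\varepsilon(L,1)\,\sim\,\bigl((d_++1)\,\delta_+\,a\,b^{d_+}
\bigr)^{1/(d_++1)}.$$
Otherwise, $b/n^2\le\varepsilon(L,1)\le b$.
\item Let $E$ be semistable and $N=\dim\gr$. Then
$\varepsilon(L)\sim\sqrt[N]{L^N}$ if and only if $H$ is transitive on $Y$. Also,
$\varepsilon(L,1)\sim\sqrt[N]{L^N}$ if and only if $H$ has a dense orbit in $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
As only finitely many pairs $(d,\delta)$ occur, the convergence in Theorem
\ref{main2} is uniform in $x\in\Sigma$. Outside $\Sigma$ we have
$\varepsilon(L,x)\ge b/n^2$ by Proposition \ref{reduction}. This gives (1) and
(2). For semistable $E$ we have $L^N=N\,a\,b^{N-1}\deg Y$, and (3) follows by
comparing the exponents of $a$.
\end{proof}

\section{Remarks and Examples}\label{se4}

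\begin{remark}
The setting of \cite{BHNN} is the case $s=q$. Then $Y$ is a point and $\Sigma$
is a section, which is why monodromy plays no role there. Proposition
\ref{reduction}(2) gives $\varepsilon(L,x)=\min\{a,b\}$ on $\Sigma$. The
hypothesis of \cite[Theorem 3.3]{BHNN} implies
$\gamma\ge\mu(E_{m-1}/E_{m-2})-\mu(Q)\ge1$, and then Proposition
\ref{reduction}(1) gives $\varepsilon(L,x)=b$ outside $\Sigma$. This recovers
that theorem.
\end{remark}

\begin{example}
Let $E$ be semistable of rank two. Put $\delta=\#Hx$ if this number is finite,
and $\delta=\infty$ otherwise. Then $h_x(k)=\min\{k+1,\delta\}$. By Theorem
\ref{main1}, the Seshadri constant $\varepsilon(L,x)$ agrees with
$$\min\{b,\ \delta a,\ \sqrt{ab}\}$$
up to an absolute constant factor. If the orbit is infinite, then
$\varepsilon(L,x)\sim\sqrt{2ab}=\sqrt{L^2}$. This holds at every point when
$H={\rm PGL}_2$, as on Mumford's ruled surface.

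If $E$ is a non-split extension of $\str_X$ by $\str_X$, then $H$ is the
additive group. For small $a/b$, the Seshadri constant equals $a$ on the section
given by $E\to\str_X$. At all other points it is asymptotic to $\sqrt{2ab}$.
\end{example}

\begin{example}
Let $g\ge2$, and let $V$ be a stable bundle of rank two and degree zero with
monodromy group ${\rm PGL}_2$. Take $E={\rm Sym}^3V$ and $r=1$. The group
$H={\rm PGL}_2$ has three orbits in $Y=\proj^3$, whose closures are the twisted
cubic, its tangent surface (a quartic), and $\proj^3$. Hence, as $a/b\to0$,
$$\varepsilon(L,x)\,\sim\,
\begin{cases}
(6ab)^{1/2}&\text{on the twisted cubic},\\
(12ab^2)^{1/3}&\text{on the rest of the tangent surface},\\
(4ab^3)^{1/4}&\text{elsewhere}.
\end{cases}$$
For comparison, the trivial bundle has the same rank, degree and
Harder--Narasimhan polygon, and gives $\varepsilon(L,x)=\min\{a,b\}$
everywhere.
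\end{example}

\begin{example}
Let $g\ge2$, and let $Q$ be a stable bundle of rank three and degree zero with
monodromy group ${\rm PGL}_3$. Let $J$ be a line bundle of degree one. Take the
unstable bundle $E=J\oplus Q$ and $r=2$, which is not the rank of a
Harder--Narasimhan quotient. Here $S=J\otimes Q$ and $\gamma=1$, and $\Sigma$ is
a $\proj^2$-bundle inside the fivefold $\gr$. We get $\varepsilon(L,x)=b$
outside $\Sigma$, and $\varepsilon(L,x)\sim(3ab^2)^{1/3}$ at every point of
$\Sigma$.
\end{example}

\begin{example}\label{notexact}
For $d\ge1$, the equality $\varepsilon(L,x)=t$ can fail for arbitrarily small
$a/b$. We use the parity argument familiar from abelian surfaces \cite{Ba};
see \cite{FG} for a detailed study of elliptic ruled surfaces.

Let $X$ be an elliptic curve, and let $E=\str_X\oplus J$, where $J$ has degree
zero and infinite order. Then $H=\mathbb C^*$. Let $S_0$ and $S_\infty$ be the
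two sections of class $M$, and let $x$ lie on neither of them. Thus
$d=\delta=1$ and $t=\sqrt{L^2}$. The complement of $S_0\cup S_\infty$ is a
commutative algebraic group with origin $x$, and its inversion interchanges the
two sections. Let $F_p$ be the fiber through $x$. For an odd integer $u\ge3$,
put $j=(u^2-1)/2$ and $L=\str(jS_0+jS_\infty+2F_p)$. Then
$$H^0(L)\,=\,\bigoplus_{i=-j}^{j}H^0(X,J^{\otimes i}(2p))\, .$$
The inversion exchanges the summands $i$ and $-i$, and acts trivially on the
summand $i=0$. So the invariant sections form a space of dimension
$2j+2=u^2+1$. Their local equations at $x$ are even, and vanishing to order
$2u$ imposes at most $1+3+\cdots+(2u-1)=u^2$ conditions on them. Since
$L^2=4(u^2-1)$, we get
$$\varepsilon(L,x)\,\le\,\frac{L^2}{2u}\,<\,\sqrt{L^2}\, ,$$
while $a/b=1/j$ tends to zero.
\end{example}

\begin{remark}
We do not obtain an exact formula for all $L$. In particular, we do not
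determine for which bundles the equality $\varepsilon(L,x)=t$ holds for all
small $a/b$ when $d\ge1$, nor the exact value outside $\Sigma$ when
$a+\gamma b<b$.
\end{remark}

\end{document}
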